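\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\theoremstyle{plain}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\def\zt{\zeta}
\def\re{\operatorname{Re}}

\begin{document}
\title{Hoffman's Harmonic-Number Identity\\ as a Mellin Transform}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of M. E. Hoffman's summation formula for
generalized harmonic numbers, which extends identities conjectured
by J. Choi. The formula is the Mellin transform of an elementary
identity obtained by integrating the binomial series twice.
Neither quasi-symmetric functions nor multiple zeta values are needed.
\end{abstract}

\section{Introduction}
For integers $n\ge0$ and $r\ge1$ put $H_n^{(r)}=\sum_{j=1}^n j^{-r}$,
and write $H_n=H_n^{(1)}$. By differentiating Gauss's formula for
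${}_2F_1(1)$, J. Choi \cite{C} arrived at identities such as
\[
\sum_{n=1}^\infty\frac{H_n}{(n+1)(n+2)}=1\quad\text{and}\quad
\frac12\sum_{n=1}^\infty\frac{H_n^2-H_n^{(2)}}{(n+1)(n+2)}=1 .
\]
M. E. Hoffman \cite{H} found the general law behind them. It involves
the polynomials $P_k$ and $Q_k$ that express the $k$th elementary and
the $k$th complete symmetric function, respectively, in terms of
power sums. We abbreviate
\[
P_k[n]=P_k(H_n,H_n^{(2)},\dots,H_n^{(k)}),\qquad
Q_k[n]=Q_k(H_n,H_n^{(2)},\dots,H_n^{(k)}),
\]
so that $P_0[n]=Q_0[n]=1$, $P_1[n]=Q_1[n]=H_n$, and
\[
P_2[n]=\tfrac12(H_n^2-H_n^{(2)}),\qquad
Q_2[n]=\tfrac12(H_n^2+H_n^{(2)}).
\]
Our purpose is to give a simple proof of his main result
\cite[Theorem 1]{H}.

\begin{thm}[Hoffman]
\label{main}
For all integers $k,l\ge0$,
\[
\sum_{n=0}^\infty\frac{Q_l[n]P_k[n]}{(n+1)(n+2)}
=\begin{cases}
\sum_{j=0}^k\binom{k+l-j}{k+1-j}\zt(k+l-j)-\zt(l),& l\ge 2,\\[2pt]
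\sum_{j=0}^{k-1}\zt(k+1-j)+1,& l=1,\\[2pt]
1,& l=0.
\end{cases}
\]
\end{thm}

The proof in \cite{H} expands the numerator in monomial quasi-symmetric
functions and reduces the series for each of them to multiple zeta
values by a three-case recursion. It then recombines those values by
the sum theorem of A. Granville \cite{G}, and ends with an induction
on $k$. The sum theorem now has short proofs (see, e.g., \cite{I,SY}),
but these leave the other steps in place. Among later papers,
K.-W. Chen \cite{Ch} extends the quasi-symmetric method to multiple
Hurwitz zeta functions; M. Kuba and A. Panholzer \cite{KP} study a
general series related to those of Choi and Hoffman, to Stirling series,
and to Arakawa--Kaneko zeta values; and Q. Ma and W. Wang \cite{MW}
recover some results of Hoffman from integrals for $r$-Stirling series.
(Our account of these three papers rests on their abstracts.)
\par
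Our argument never multiplies out $Q_l[n]P_k[n]$, so no multiple zeta
values arise. It rests on the identity
\begin{equation}
\label{key}
\sum_{n=0}^\infty\frac{\bigl(1-(1-e^{-u})^n\bigr)P_k[n]}{(n+1)(n+2)}
=\frac{e^u}{(e^u-1)^2}\sum_{i=1}^{k+1}\frac{u^i}{i!}-\frac1{e^u-1},
\qquad u>0 .
\end{equation}
Integration against $u^{l-1}/(l-1)!$ turns the first factor in the
numerator into $Q_l[n]$. For $l\ge2$ it turns the $k+2$ terms on the
right, one by one, into the $k+2$ terms of Hoffman's formula.
\par
The tools are classical. Taking a Mellin transform of a power series
in $1-e^{-u}$ is the device of T. Arakawa and M. Kaneko \cite{AK},
which M.-A. Coppo and B. Candelpergher \cite{CoCa} connected with the
polynomials $Q_l$. Closest to our method is the work of C. Xu \cite{X},
who applies equivalent forms of both lemmas in \S2 to series with
denominators $n^s$. What we add is the observation that (\ref{key})
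yields all of Theorem \ref{main} in one integration.
\par
The same lemmas give two companion formulas of Hoffman.

\begin{thm}
\label{comp}
Let $k,l\ge0$ be integers, with $k+l\ge1$ in \textup{(\ref{nn1})}.
Then
\begin{align}
\label{nn1}
\sum_{n=1}^\infty\frac{Q_l[n]P_k[n]}{n(n+1)}
&=\left[\binom{k+l+1}{k+1}-\delta_{k,0}\right]\zt(k+l+1),\\
\label{sq}
\sum_{n=0}^\infty\frac{Q_l[n+1]P_k[n]}{(n+1)^2}
&=\binom{k+l+1}{k+1}\zt(k+l+2).
\end{align}
\end{thm}

\begin{rem}
These are Theorems 2 and 4 of \cite{H}. The Kronecker delta in
(\ref{nn1}) is missing from the arXiv version of that paper. It is
needed, as $\sum_{n\ge1}H_n/(n(n+1))=\zt(2)$ shows.
\end{rem}

Since $l$ does not occur in (\ref{key}), it need not be an integer.
For complex $s$ with $\re s>0$ set
\begin{equation}
\label{qs}
Q_s[n]=\sum_{j=1}^n\binom nj\frac{(-1)^{j-1}}{j^s};
\end{equation}
we shall see that this agrees with our earlier notation when $s$ is
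a positive integer.

\begin{thm}
\label{cplx}
For integers $k\ge0$ and $\re s>0$,
\[
\sum_{n=1}^\infty\frac{Q_s[n]P_k[n]}{(n+1)(n+2)}
=(s-1)\zt(s)+\sum_{i=1}^k\binom{s+i}{i+1}\zt(s+i),
\]
where $(s-1)\zt(s)$ takes its limiting value $1$ at $s=1$.
\end{thm}

\begin{rem}
Thus the constant 1 in the case $l=1$ of Theorem \ref{main} is the
residue of $\zt$ at its pole. For $k=0$, summation by parts turns
Theorem \ref{cplx} into the series of J. Ser \cite{S} for
$(s-1)\zt(s)$.
\end{rem}

Theorem \ref{main} is proved in \S\S2--3, without using any result
from the papers cited. The two supplements are proved in \S4.

\section{Elementary and complete symmetric functions}
The numbers $H_n^{(r)}$ are the power sums of $1,\frac12,\dots,\frac1n$,
so by the definition of $P_k$ and $Q_l$,
\begin{equation}
\label{gen}
\sum_{k=0}^\infty P_k[n]x^k=\prod_{j=1}^n\Bigl(1+\frac xj\Bigr),
\qquad
\sum_{l=0}^\infty Q_l[n]x^l=\prod_{j=1}^n\Bigl(1-\frac xj\Bigr)^{-1}.
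\end{equation}
From now on the variables $u\in(0,\infty)$ and $t\in(0,1)$ are
related by
\[
t=1-e^{-u},\qquad dt=e^{-u}\,du .
\]
We need one known fact about each product in (\ref{gen})
(cf.\ \cite[eqns.\ (2.24), (2.5)]{X}).

\begin{lem}
\label{P}
For $k\ge0$,
\[
\sum_{n=0}^\infty P_k[n]\frac{t^{n+1}}{n+1}=\frac{u^{k+1}}{(k+1)!}.
\]
\end{lem}
\begin{proof}
The first product in (\ref{gen}) is $\binom{n+x}{n}$, so for $x\ge0$
the binomial series gives
\[
\sum_{n,k\ge0}P_k[n]t^nx^k=(1-t)^{-1-x}=e^ue^{xu},
\]
all terms being nonnegative. Hence $\sum_nP_k[n]t^n=e^uu^k/k!$.
Now integrate with respect to $t$, starting from $0$.
\end{proof}

\begin{lem}
\label{Q}
For $l\ge1$ and $n\ge0$,
\[
Q_l[n]=\int_0^\infty(1-t^n)\frac{u^{l-1}}{(l-1)!}\,du .
\]
\end{lem}
\begin{proof}
The integral converges because $0\le1-t^n\le ne^{-u}$. Call it
$I_l[n]$, and put $I_0[n]=1$. For $l,n\ge1$ we have $I_l[0]=0$ and
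\begin{equation}
\label{rec}
I_l[n]-I_l[n-1]=\int_0^\infty t^{n-1}e^{-u}\frac{u^{l-1}}{(l-1)!}\,du
=\frac{I_{l-1}[n]}{n},
\end{equation}
on integrating by parts with $t^{n-1}e^{-u}\,du=-\frac1n\,d(1-t^n)$.
By (\ref{gen}), the numbers $Q_l[n]$ have the same initial values and
satisfy the same recurrence $Q_l[n]-Q_l[n-1]=Q_{l-1}[n]/n$.
\end{proof}

\section{Mellin transforms and the summation formula}
Termwise integration of the series $1/(e^u-1)=\sum_{m\ge1}e^{-mu}$ and
$e^u/(e^u-1)^2=\sum_{m\ge1}me^{-mu}$ gives, for integers $s\ge2$,
\begin{equation}
\label{zeta}
\int_0^\infty\frac{u^{s-1}}{e^u-1}\,du=(s-1)!\,\zt(s),\qquad
\int_0^\infty\frac{u^se^u}{(e^u-1)^2}\,du=s!\,\zt(s).
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
Integrating Lemma \ref{P} with respect to $t$, we get
\begin{equation}
\label{twice}
\sum_{n=0}^\infty\frac{P_k[n]\,t^{n+2}}{(n+1)(n+2)}
=\int_0^u\frac{v^{k+1}e^{-v}}{(k+1)!}\,dv
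=t-e^{-u}\sum_{i=1}^{k+1}\frac{u^i}{i!}.
\end{equation}
Let $u\to\infty$. By monotone convergence,
\begin{equation}
\label{one}
\sum_{n=0}^\infty\frac{P_k[n]}{(n+1)(n+2)}=1,
\end{equation}
which is the case $l=0$. Dividing (\ref{twice}) by $t^2$ and
subtracting the result from (\ref{one}) gives (\ref{key}).
\par
Now let $l\ge1$, and integrate (\ref{key}) against $u^{l-1}/(l-1)!$.
The terms on the left are nonnegative, so we may apply Lemma \ref{Q}
to each of them:
\[
\sum_{n=0}^\infty\frac{Q_l[n]P_k[n]}{(n+1)(n+2)}
=\int_0^\infty\left[\frac{e^u}{(e^u-1)^2}\sum_{i=1}^{k+1}\frac{u^i}{i!}
-\frac1{e^u-1}\right]\frac{u^{l-1}}{(l-1)!}\,du .
\]
If $l\ge2$, then by (\ref{zeta}) this equals
\[
\sum_{i=1}^{k+1}\binom{l+i-1}{i}\zt(l+i-1)-\zt(l),
\]
which is the stated formula with $j=k+1-i$. If $l=1$, the terms with
$i\ge2$ give $\sum_{i=2}^{k+1}\zt(i)$ in the same way, and the other
two give
\[
\int_0^\infty\left[\frac{ue^u}{(e^u-1)^2}-\frac1{e^u-1}\right]du
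=\left[-\frac{u}{e^u-1}\right]_0^\infty=1 . \qedhere
\]
\end{proof}

\section{Related summation formulas}
\subsection{Other denominators}
Equation (\ref{rec}), with $l+1$ in place of $l$, says that
\begin{equation}
\label{qn}
\frac{Q_l[n]}{n}=\int_0^\infty t^{n-1}e^{-u}\frac{u^l}{l!}\,du
\qquad(n\ge1,\ l\ge0).
\end{equation}

\begin{proof}[Proof of Theorem \ref{comp}]
Multiply (\ref{qn}) by $P_k[n]/(n+1)$ and sum over $n\ge1$. All terms
are nonnegative and $P_k[0]=\delta_{k,0}$, so by Lemma \ref{P} the
left side of (\ref{nn1}) is
\[
\int_0^\infty\left(\frac{u^{k+1}}{(k+1)!}-\delta_{k,0}\,t\right)
\frac{e^{-u}}{t^2}\,\frac{u^l}{l!}\,du .
\]
Likewise, using (\ref{qn}) with $n+1$ in place of $n$, the left side
of (\ref{sq}) is
\[
\int_0^\infty\frac{u^{k+1}}{(k+1)!}\,\frac{e^{-u}}{t}\,
\frac{u^l}{l!}\,du .
\]
Since $e^{-u}/t=1/(e^u-1)$ and $e^{-u}/t^2=e^u/(e^u-1)^2$, both
formulas follow from (\ref{zeta}).
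\end{proof}

\subsection{Complex index}
Expanding $1-(1-e^{-u})^n$ by the binomial theorem shows that the
numbers (\ref{qs}) satisfy
\[
Q_s[n]=\frac1{\Gamma(s)}\int_0^\infty(1-t^n)u^{s-1}\,du
\qquad(\re s>0).
\]
By Lemma \ref{Q}, they agree with the $Q_l[n]$ of \S2 at positive
integers $s=l$.

\begin{proof}[Proof of Theorem \ref{cplx}]
Let $f(u)$ be the common value of the two sides of (\ref{key}).
The left side and (\ref{one}) show that $0\le f\le1$, and the right
side shows that $f$ decays exponentially as $u\to\infty$. Hence
\[
\frac1{\Gamma(s)}\int_0^\infty f(u)u^{s-1}\,du
\]
converges absolutely and is holomorphic for $\re s>0$. It equals the
series in the theorem by dominated convergence, with majorant
$f(u)u^{\re s-1}$. The formulas (\ref{zeta}) hold for $\re s>1$ when
the factorials are read as gamma functions, and there they give the
value
\[
\sum_{i=1}^{k+1}\binom{s+i-1}{i}\zt(s+i-1)-\zt(s)
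=(s-1)\zt(s)+\sum_{i=1}^k\binom{s+i}{i+1}\zt(s+i).
\]
The last expression is also holomorphic for $\re s>0$, so the equality
holds throughout that half-plane.
\end{proof}

\end{document}
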